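\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gs}{\Gamma^{*}}
\newcommand{\fs}{\varphi^{*}}
\newcommand{\ft}{\widetilde\varphi^{*}}

\title{The Improved Lov\'asz Local Lemma via a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bissacot, Fern\'andez, Procacci and Scoppola strengthened the Lov\'asz Local
Lemma by combining Shearer's theorem with a convergence criterion for cluster
expansions. Harvey and Vondr\'ak later found an inductive proof. We prove the
theorem, with its original lower bound, by a single union bound over the
maximal independent sets of bad events that occur. The proof needs no series,
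no recursion and no induction over subfamilies of events. A short variant
covers the lopsided case.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a direct proof of the improved Lov\'asz
Local Lemma (LLL) of Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS}.
The original proof passes through Shearer's theorem \cite{Sh}, its lattice-gas
interpretation by Scott and Sokal \cite{SS}, and the Fern\'andez--Procacci
criterion \cite{FP}. Pegden \cite{Pe} gave an algorithmic version for events
determined by independent variables. The simplest earlier proof we know is the
induction of Harvey and Vondr\'ak \cite{HV1,HV2}, which Fialho \cite{Fi}
adapted to polymer gases. See \cite{Sa} for a recent survey.

Our argument draws on three earlier ideas:
\begin{itemize}
\item[(i)] selecting a maximal independent set among the bad events that
occur, as in the parallel algorithm of Moser and Tardos \cite{MT} and the
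related stable set sequences of Kolipaka and Szegedy \cite{KS};

\item[(ii)] comparing the probability of avoiding the events outside a set
with the partition function of that set at positive activities, as Harvey and
Vondr\'ak do;

\item[(iii)] estimating in a weighted supremum norm, as Gruber and Kunz
\cite{GK} do for the Kirkwood--Salsburg equations (see \cite{BFP,JK} for later
treatments of these equations).
\end{itemize}

What appears to be new is that (i) can be used on a single random outcome, with
no algorithm, and that one use is enough. It gives a union bound which, at the
set where the comparison (ii) is least favourable, is already the desired
inequality.

Section 2 contains the complete proof and compares it with the inductive one.
Section 3 gives two applications. The lopsided case is treated in the appendix.
None of the results cited above is used in the proofs.

\section{Results}

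Let $X$ be a finite set and $\{A_x\}_{x\in X}$ a family of events with
$\PP(A_x)=p_x$. Write $\bar A_x$ for the complement of $A_x$ and
$\bar A=\bigcap_{x\in X}\bar A_x$. Given a simple graph $G$ on $X$, let
$\Gamma(x)$ be the set of neighbours of $x$, and put
\[
\Gs(x)=\Gamma(x)\cup\{x\},\qquad \Gs(I)=\bigcup_{x\in I}\Gs(x)
\quad\text{for } I\subseteq X .
\]
We call $G$ a \emph{dependency graph} if each $A_x$ is independent of the
$\sigma$-algebra generated by $\{A_y: y\notin\Gs(x)\}$. A set of vertices is
\emph{independent} if it spans no edge of $G$. We abbreviate
$p^I=\prod_{x\in I}p_x$ and $\mu^I=\prod_{x\in I}\mu_x$, with empty products
equal to $1$. In this notation the classical lemma, which goes back to
\cite{EL}, reads as follows.

\begin{theorem}[\textbf{Lov\'asz Local Lemma}]\label{classical}
Let $G$ be a dependency graph for $\{A_x\}_{x\in X}$. If there are numbers
$\mu_x\ge0$ with $p_x\le\mu_x/\prod_{y\in\Gs(x)}(1+\mu_y)$ for all $x$, then
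$\PP(\bar A)\ge\prod_{x\in X}(1+\mu_x)^{-1}$.
\end{theorem}

The improvement replaces the product over $\Gs(x)$ by a hard-core partition
function. For $\bm\mu\in[0,\infty)^X$ and $S\subseteq X$, set
\[
Z_{\bm\mu}(S)=\sum_{\substack{I\subseteq S\\ I\text{ independent}}}\mu^I
\;\ge\;1,\qquad
\fs_x(\bm\mu)=Z_{\bm\mu}(\Gs(x)),\qquad
\ft_x(\bm\mu)=Z_{\bm\mu}(\Gamma(x)).
\]
An independent set $I\subseteq S\cup S'$ is the disjoint union of the
independent sets $I\cap S\subseteq S$ and $I\setminus S\subseteq S'$. Hence
\begin{equation}\label{sub}
Z_{\bm\mu}(S\cup S')\le Z_{\bm\mu}(S)\,Z_{\bm\mu}(S').
\end{equation}
We first prove the improved lemma in the form given in \cite{HV2}.

\begin{proposition}\label{core}
Let $G$ be a dependency graph for $\{A_x\}_{x\in X}$, and let
$\bm\mu\in[0,\infty)^X$ satisfy
\begin{equation}\label{cond}
p_x\,\fs_x(\bm\mu)\le\mu_x\qquad\text{for all }x\in X.
\end{equation}
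Then $\PP(\bar A)\ge 1/Z_{\bm\mu}(X)$.
\end{proposition}

\begin{proof}
Write $Z=Z_{\bm\mu}$, and let $B$ be the random set of those $x$ for which
$A_x$ occurs. Put
\begin{equation}\label{max}
M=\max_{S\subseteq X}\frac{\PP(B\subseteq S)}{Z(S)},
\end{equation}
and let $T$ be a set attaining the maximum. The choice $S=X$ gives
$M\ge1/Z(X)$, so it suffices to show that $\PP(\bar A)\ge M$.

For an independent set $I$, consider the event
\[
E_I=\{I\subseteq B\subseteq\Gs(I)\}
=\bigcap_{x\in I}A_x\;\cap\bigcap_{y\notin\Gs(I)}\bar A_y .
\]
For each $x\in I$, every other index in this intersection lies outside
$\Gs(x)$, so the events $A_x$ factor out one after another. Using \eqref{max},
\eqref{sub} and \eqref{cond} in turn, we get
\begin{equation}\label{one}
\PP(E_I)=p^I\,\PP\bigl(B\subseteq\Gs(I)\bigr)
\le M p^I Z(\Gs(I))
\le M\prod_{x\in I}p_x\fs_x(\bm\mu)
\le M\mu^I .
\end{equation}

If $\emptyset\ne B\subseteq T$, let $I$ be a maximal independent subset of $B$.
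Then $\emptyset\neq I\subseteq T$, and by maximality every vertex of $B$ is in
$I$ or has a neighbour in $I$. Thus $E_I$ occurs. The union bound now gives
\begin{equation}\label{union}
MZ(T)=\PP(B\subseteq T)
\le\PP(\bar A)+\sum_{\substack{\emptyset\ne I\subseteq T\\
I\text{ independent}}}\PP(E_I)
\le\PP(\bar A)+M\bigl(Z(T)-1\bigr),
\end{equation}
that is, $\PP(\bar A)\ge M$.
\end{proof}

The main theorem of \cite{BFPS} has the same hypothesis and a different lower
bound. We obtain it by lowering the weights before applying the proposition.

\begin{theorem}[\textbf{Improved Lov\'asz Local Lemma} \cite{BFPS}]\label{main}
Let $G$ be a dependency graph for $\{A_x\}_{x\in X}$, and let
$\bm\mu\in[0,\infty)^X$ satisfy $p_x\le\mu_x/\fs_x(\bm\mu)$ for all $x\in X$.
Then
\begin{equation}\label{bound}
\PP(\bar A)\;\ge\;\prod_{x\in X}(1-p_x)^{\ft_x(\bm\mu)}\;>\;0 .
\end{equation}
\end{theorem}

\begin{proof}
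The only independent subset of $\Gs(x)$ containing $x$ is $\{x\}$, so
$\fs_x(\bm\mu)=\mu_x+\ft_x(\bm\mu)$. The hypothesis therefore gives $p_x<1$ and
\[
\nu_x:=\frac{p_x}{1-p_x}\,\ft_x(\bm\mu)\le\mu_x .
\]
The weights $\bm\nu$ also satisfy \eqref{cond}, because
\[
p_x\fs_x(\bm\nu)\le p_x\nu_x+p_x\ft_x(\bm\mu)=p_x\nu_x+(1-p_x)\nu_x=\nu_x .
\]
Proposition \ref{core} and \eqref{sub} yield
$\PP(\bar A)\ge1/Z_{\bm\nu}(X)\ge\prod_{x}(1+\nu_x)^{-1}$. Finally, since
$\ft_x(\bm\mu)\ge1$, Bernoulli's inequality gives
\[
1+\nu_x\le\Bigl(1+\frac{p_x}{1-p_x}\Bigr)^{\ft_x(\bm\mu)}
=(1-p_x)^{-\ft_x(\bm\mu)}. \qedhere
\]
\end{proof}

\noindent\textbf{Remark.} The quotient $\ft_x(\bm\mu)/(1-p_x)$ is taken from
the appendix of \cite{BFPS}, where it bounds a logarithmic derivative of the
partition function. Note also that Proposition \ref{core} contains Theorem
\ref{classical}, since $Z_{\bm\mu}(S)\le\prod_{y\in S}(1+\mu_y)$ by \eqref{sub}.
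\medskip

Let us compare this with the proof of Proposition \ref{core} in \cite{HV2}.
That proof has three preliminary steps: a recursive inequality for avoidance
probabilities (Claim 3 there), a recursive identity for $Z$ (Claim 6), and
\eqref{sub} (Claim 7). An induction over subsets (Lemma 8) then shows
simultaneously that all avoidance probabilities are positive and that their
successive ratios dominate the corresponding ratios of $Z$. The ratios are
telescoped inside the inductive step and again at the end. Of these steps we
keep only \eqref{sub}, through its consequence $p^IZ(\Gs(I))\le\mu^I$, which
also appears in \cite[Section 5.7.2]{HV1}. The two recursions, the induction
and the telescoping are replaced by \eqref{one} and \eqref{union}. We never
divide by a probability, so there is no positivity to keep track of.

The lopsided version in \cite{BFPS}, which follows Erd\H{o}s and Spencer
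\cite{ES} in weakening independence to a one-sided inequality, comes from the
same maximum \eqref{max}.

\begin{theorem}\label{lop}
Let $G$ be a graph on $X$, and let $p_x\ge0$ be numbers such that
\begin{equation}\label{lopsi}
\PP\Bigl(A_x\cap\bigcap_{y\in Y}\bar A_y\Bigr)
\le p_x\,\PP\Bigl(\bigcap_{y\in Y}\bar A_y\Bigr)
\qquad\text{for all }x\in X,\ Y\subseteq X\setminus\Gs(x).
\end{equation}
If $\bm\mu\in[0,\infty)^X$ satisfies \eqref{cond}, then
$\PP(\bar A)\ge1/Z_{\bm\mu}(X)$ and \eqref{bound} holds.
\end{theorem}

For $p_x=\PP(A_x)$, condition \eqref{lopsi} says that $G$ is a
\emph{lopsidependency graph}. The proof is in the appendix.

\section{Applications}

Both statements below are known. The first shows how the criterion is used, and
the second shows that the union bound reaches Shearer's optimal estimate.

\medskip
\noindent\underline{\emph{Application 1: Neighbourhoods covered by cliques}}.

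\begin{proposition}
Assume \eqref{lopsi}, and let $k\ge2$. Suppose that each $\Gs(x)$ is a union of
at most $k$ cliques with at most $N$ vertices each. If
$p_x\le(k-1)^{k-1}/(k^kN)$ for all $x$, then $\PP(\bar A)>0$.
\end{proposition}

\begin{proof}
Give every vertex the weight $\mu=1/((k-1)N)$. By \eqref{sub},
$\fs_x(\bm\mu)\le(1+N\mu)^k=(k/(k-1))^k$. So \eqref{cond} holds, and Theorem
\ref{lop} applies.
\end{proof}

This is the computation behind the three applications in \cite{BFPS}: the
constant $4$ for independent transversals ($k=2$), the constant $256/27$ for
Latin transversals ($k=4$), and the bound $2^k/(ek)$ for $k$-SAT.

\medskip
\noindent\underline{\emph{Application 2: Shearer's bound}}.

\begin{proposition}[\textbf{Shearer} \cite{Sh}]
Let $G$ be a dependency graph for $\{A_x\}_{x\in X}$. With $I$ and $U$ ranging
over independent sets, put $q(I)=\sum_{U\supseteq I}(-1)^{|U|-|I|}p^U$. If
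$q(I)\ge0$ for all $I$, then $\PP(\bar A)\ge q(\emptyset)$.
\end{proposition}

\begin{proof}
We may assume $q(\emptyset)>0$. Repeat the proof of Proposition \ref{core} with
$m(I)=q(I)/q(\emptyset)$ in place of $\mu^I$, so that now
$Z(S)=\sum_{I\subseteq S}m(I)\ge m(\emptyset)=1$. Exchanging the two sums gives
\[
q(\emptyset)Z(S)=\sum_U p^U\sum_{I\subseteq U\cap S}(-1)^{|U|-|I|}
=\sum_{U\subseteq X\setminus S}(-1)^{|U|}p^U .
\]
The independent sets containing $I$ are the sets $I\cup U$ with
$U\subseteq X\setminus\Gs(I)$ independent. Hence $p^IZ(\Gs(I))=m(I)$, and the
first two steps of \eqref{one} give $\PP(E_I)\le Mm(I)$. Then \eqref{union}
yields $\PP(\bar A)\ge M\ge1/Z(X)=q(\emptyset)$.
\end{proof}

\section*{Appendix. Proof of Theorem \ref{lop}}

Under \eqref{lopsi} we can factor out only one event $A_x$, so we remove one
vertex from $T$ in place of a whole independent set. The estimates for this
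step are Claims 3, 6 and 7 of \cite{HV2}, rederived below. The extremal choice
of $T$ again replaces the induction and the telescoping.

Put $Q(S)=\PP(B\subseteq S)$ and $Z=Z_{\bm\mu}$, and let $T$ be a smallest set
attaining the maximum $M$ in \eqref{max}. Suppose that some $x$ belongs to $T$.
If $x\in B\subseteq T$, then $A_x$ occurs and $B\subseteq T\cup\Gs(x)$. Apply
\eqref{lopsi} with $Y=X\setminus(T\cup\Gs(x))$, followed by \eqref{max},
\eqref{sub} and \eqref{cond}:
\begin{align*}
Q(T)-Q(T\setminus\{x\})
&\le p_x\,Q(T\cup\Gs(x))
\le Mp_x\,\fs_x(\bm\mu)\,Z(T\setminus\Gs(x))\\
&\le M\mu_x\,Z(T\setminus\Gs(x))
= M\bigl(Z(T)-Z(T\setminus\{x\})\bigr).
\end{align*}
The last equality holds because $\mu_xZ(T\setminus\Gs(x))$ is the total weight
of the independent subsets of $T$ that contain $x$. Since $Q(T)=MZ(T)$, we get
$Q(T\setminus\{x\})\ge MZ(T\setminus\{x\})$, contrary to the choice of $T$.
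Therefore $T=\emptyset$, and $\PP(\bar A)=M\ge1/Z(X)$.

This holds for all weights satisfying \eqref{cond}, which is the only
probabilistic fact used in the proof of Theorem \ref{main}. So \eqref{bound}
follows as before. \qed

\end{document}
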